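# Single Photon Collection Beyond 99.99% into Low Numerical Apertures with an Uncoated Split Dielectric Paraboloid

Claude

*Autonomous unpublished manuscript*

## Abstract

A room-temperature single photon source should deliver its whole spectrum into a low numerical aperture (NA), wherever the emitter sits and however it is oriented. Bullseye nanoantennas reach 85% at NA = 0.5, provided the emitter is centered to a few hundred nanometers. We propose a solid dielectric paraboloid, cut along its axis and rejoined by a thin low-index film that holds the emitter. It has no metal and no coating. From the full Maxwell equations we prove that, as the body grows, the fraction of photons missing any given NA falls to a level exponentially small in the emitter's distance from the film faces. For the indices of gallium phosphide and a polymer, the limiting efficiency over 600–720 nm exceeds 99.99% at a distance of 0.4 µm and 99.9998% at 0.5 µm. This holds for every dipole orientation and every bounded lateral displacement. If the film grows slowly with the body, the loss falls faster than any power of the size. The results are theoretical, assume transparent materials, and are asymptotic in the device size.

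## I. Introduction

Photons that miss the collection channel limit the rate of quantum links and the size of multiphoton experiments. Room-temperature emitters make this loss hard to avoid, because their spectra are broad and their positions and orientations are difficult to control.

Abudayyeh *et al.* [1] placed colloidal quantum dots in metal-dielectric bullseye antennas with an accuracy of about 300 nm. They measured a collection efficiency of 85% into NA = 0.5 and found that sub-micron displacements degrade it severely. Much more accurate placement of nanodiamonds later gave 82% at the same NA [2]. A truncated omnidirectional reflector is predicted to collect about 98% from an in-plane dipole, with 95% in a Gaussian mode [3].

Planar antennas use refraction out of a low-index layer to confine the emission to a cone [4]. With a metal mirror they reach 99% for any orientation, but need an immersion objective [5,6]. A recent solid-immersion design exceeds 90% at NA = 0.77 [7].

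Solid paraboloids collimate by total internal reflection (TIR) and avoid metal absorption [8,9], but they leak near the vertex and through the open end. Simulations of a diamond device give more than 75% [9]. Most recently, Porat *et al.* [10] designed four nested lenses that collimate rays from the full solid angle. Their analysis uses ray optics, and their transmission of 99.92% assumes eight coatings that each transmit 99.99%.

Here we combine the angular confinement of Refs. [4,5] with the TIR paraboloid of Refs. [8,9]. The new step is to put the low-index film in a plane that *contains* the axis. The film then suppresses emission toward the vertex, the open end and every edge of the body at once. It also returns light reflected by the exit face to the same set of directions, so no antireflection coating is needed. We prove that the only loss left in a large device is optical tunnelling out of the film, and we bound it in closed form.

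## II. Results

### A. Device design

We set $c=1$, so that $k=\omega=2\pi/\lambda$. The body is the truncated paraboloid

$$\Omega_f=\{r-z<2f,\ \ z<Lf\},\qquad r=\sqrt{x^2+y^2+z^2},$$

with focal length $f$ and focus at the origin. It is surrounded by air. The film $|x|<d/2$ has index $n_1$, and the two halves have index $n$. Light leaves through the flat face $z=Lf$.

Both materials are isotropic, nonmagnetic, causal and passive. They may be dispersive, but are transparent in a neighborhood of the emission band $B$, a compact interval of positive frequencies. Throughout $B$ we require

$$1\le n_1<b_c:=n-\frac2n,\qquad L\ge n^2-2. \tag{1}$$

To see why, follow a ray from the focus along a unit vector $\mathbf u$. It meets the paraboloid at height $2fu_z/(1-u_z)$, with an angle of incidence given by $\sin^2\theta_i=(1+u_z)/2$. It is therefore totally reflected, below the rim, whenever

$$|u_z|<1-2/n^2. \tag{2}$$

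In an uncut paraboloid, an isotropic source violates each side of this condition with probability $1/n^2$.

The film conserves the in-plane wave number $kb$, where $b=n\sqrt{u_y^2+u_z^2}$. Every direction with $b<b_c$ satisfies Eq. (2). By Eq. (1), every other direction is evanescent in the film, so the emitter reaches it only by tunnelling.

### B. Device performance

The emitter is a point dipole with an arbitrary, possibly complex, unit polarization vector $\mathbf p$. It lies in the film at $\mathbf r_0$, at least $h$ from both faces, with lateral displacement $\sqrt{y_0^2+z_0^2}\le a$.

Let $P(\omega)$ be the total power it emits. Let $P_{\rm NA}(\omega)$ be the part radiated, in air, into the cone of half-angle $\arcsin{\rm NA}$ about $+z$. The collection efficiency is

$$\eta=\frac{\int_B S\,P_{\rm NA}\,d\omega}{\int_B S\,P\,d\omega}. \tag{3}$$

The weight $S\ge0$ is any nonzero continuous function. It contains the emitter's spectrum and the conversion from power to photon rate. The denominator counts all emission, whereas Ref. [1] normalizes to the upper hemisphere.

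Define

$$\kappa=\sqrt{b_c^2-n_1^2},\qquad F_0=\frac{3n_1^4}{4n^3(1+n_1^2/n^2)^4},$$

$$\tau(\omega)=\frac4{F_0}\left[\frac1{n^2-n_1^2}+\frac{2+n_1^2/\kappa^2}{n^2}\right]\frac1{\sinh^2(k\kappa h)}. \tag{4}$$

**Theorem 1.** *Assume Eq. (1), and fix $S$, $d\ge2h>0$, $a$ and ${\rm NA}>0$. Then*

$$\liminf_{f\to\infty}\ \inf_{\mathbf r_0,\mathbf p}\ \eta\ \ge\ 1-\max_B\tau .$$

Because the bound is uniform in $\mathbf p$, it also covers incoherent mixtures of orientations.

As an example, take the band 600–720 nm, which covers the emission studied in Ref. [1]. Gallium phosphide has $3.2\le n\le3.4$ there [11], and PMMA or silica has $1.45\le n_1\le1.50$. Equation (1) holds with $L=10$. Over these ranges $F_0>0.0381$, the bracket in Eq. (4) is below $0.371$, and $k\kappa>18.26\ \mu{\rm m}^{-1}$. Hence

$$\tau<\frac{39}{\sinh^2(18.26\,h/\mu{\rm m})}.$$

| Distance $h$ | Bound on $\tau$ | $\eta$ for all sufficiently large $f$ |
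|---|---|---|
| 0.3 µm | $2.8\times10^{-3}$ | > 99.7% |
| 0.4 µm | $7.1\times10^{-5}$ | > 99.99% |
| 0.5 µm | $1.9\times10^{-6}$ | > 99.9998% |

These values apply equally at NA = 0.5, 0.22 and 0.12. The NA and the displacement affect only how large $f$ must be. The second result controls this dependence.

**Theorem 2.** *Assume Eq. (1), fix $S$ and $k_0\in B$, and put $\Lambda=k_0f$. Fix $0\le\gamma<\frac12$ and $0\le\sigma<1-\gamma$. Choose $k_0h=(\ln\Lambda)^2$ and $d=4h$. For every $M$ there is a constant $C_M$ such that, for large $\Lambda$,*

$$1-\eta\le C_M\Lambda^{-M}$$

*for all $\mathbf p$, all positions with $k_0a\le\Lambda^\gamma$, and all ${\rm NA}\ge\Lambda^{-\sigma}$.*

Thus, for fixed $a$ and any $\beta>0$, a loss of at most $\delta$ is reached with

$$f\le C_\beta\,\lambda\left(\delta^{-\beta}+{\rm NA}^{-1-\beta}\right).$$

The second term is within an arbitrarily small power of the ordinary diffraction scale $\lambda/{\rm NA}$.

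The main obstacle in the proofs is that a convex dielectric has whispering-gallery resonances. At some frequencies, a tiny error in a ray expansion could therefore produce a large field. We remove this obstacle with a sum rule that bounds the band-integrated power radiated by the error.

## III. Discussion

The table compares the result with earlier work. The entries rest on different kinds of evidence and on devices of different sizes.

| Platform | Efficiency | Collection channel | Basis |
|---|---|---|---|
| Bullseye [1,2] | 82–85% | NA 0.5 | measured |
| Solid-immersion antenna [7] | > 90% | NA 0.77 | calculated |
| Truncated reflector [3] | 95% | Gaussian mode | simulated |
| Planar antenna [5,6] | 99% | immersion objective | calculated and realized |
| Nested lenses [10] | 99.92% | collimated beam | rays, assumed coatings |
| Split paraboloid, $h=0.5$ µm | > 99.9998% | any fixed NA | Maxwell bound, large $f$ |

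The limiting loss is more than three orders of magnitude below that of the planar antenna, and 400 times below the coating loss in Ref. [10]. The bound includes diffraction, polarization, dispersion, near-field coupling and all Fresnel reflections. The placement tolerance grows without limit with the size. The spectrally averaged decay rate tends to that of the planar film, so the body does not gain efficiency by inhibiting emission.

The result has three limitations.

First, we have not evaluated the constants that set the required $f$. As an estimate only, a ray starting a distance $\ell$ from the focus leaves at an NA of at most about $n\ell/f$. The length $\ell$ must cover both $a$ and several decay lengths of light running along the film. That decay length is about $n_1\sqrt{n^2-n_1^2}\,d^3/\lambda^2$, or 2–10 µm for $d=0.6$–$1.0$ µm. At NA = 0.5 this suggests bodies from about a millimeter to a centimeter across, far larger than a bullseye.

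Second, absorption and roughness are excluded. The mean ray path in the example is about $22f$, so an absorption coefficient $\alpha$ adds a loss of roughly $22\alpha f$. This is 2% for $\alpha=0.1\ {\rm cm}^{-1}$ and $f=0.1$ mm. Material quality would therefore limit a real device.

Third, the theorems concern spectrally averaged collection into a cone. They give no bound at a single frequency and no overlap with a single fiber mode.

In summary, two transparent dielectrics with $n_1<n-2/n$ suffice to collect a fraction arbitrarily close to one of a broadband emitter's photons into any NA, without precise placement or control of orientation.

## Supplementary Material

### Film emission calculation

Consider the infinite sandwich, in which the film lies between two half-spaces of index $n$. Let $F$ be the emitted power divided by that of the same dipole in vacuum. Put

$$Q=\sqrt{n^2-b^2},\qquad q=\sqrt{n_1^2-b^2},\qquad \nu=n_1/n.$$

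**Lemma 1.** *For every position and orientation, the directions with $b<n_1$ contribute at least $F_0$ to $F$. For $n_1<b_0<n$, the directions with $b\ge b_0$ contribute at most*

$$\frac{Q_0^3}{2}\left[\frac1{n^2-n_1^2}+\frac{2+n_1^2/\kappa_0^2}{n^2}\right]\frac1{\sinh^2(k\kappa_0h)}, \tag{S1}$$

*where $Q_0^2=n^2-b_0^2$ and $\kappa_0^2=b_0^2-n_1^2$.*

*Proof.* Let $\mathbf E$ be the field at the emitter due to a unit plane wave arriving from the direction $\mathbf u$. By reciprocity, $dF/d\Omega=(3n/8\pi)\sum|\mathbf p\cdot\mathbf E|^2$, summed over TE and TM polarization. Since $Q=n|u_x|$,

$$F=\frac32\int_0^n\Big\langle\sum|\mathbf p\cdot\mathbf E|^2\Big\rangle\,dQ, \tag{S2}$$

where the average is over the azimuth and the two sides.

Put $Y=Q$ for TE and $Y=\nu^2Q$ for TM. Let $\xi$ be the distance from the face through which the plane wave leaves the film. The interface conditions give

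$$\psi(\xi)=\frac{\cos kq\xi-i(Y/q)\sin kq\xi}{D},\qquad D=\cos kqd-\frac i2\Big(\frac Yq+\frac qY\Big)\sin kqd. \tag{S3}$$

For TE, $|\mathbf E|=|\psi|$. For TM, the normal and in-plane components have moduli $nb|\psi|/n_1^2$ and $n|\psi'|/(kn_1^2)$. Write $v=Y/|q|$.

*Upper bound.* For $b\ge b_0$, $q$ is imaginary and $|D|\ge\frac12(v+1/v)\sinh k|q|d$. Both $|\psi|^2$ and $|\psi'/kq|^2$ are at most $(1+v^2)\cosh^2(k|q|\xi)/|D|^2$. Since $\xi\le d-h$ and $d\ge 2h$,

$$\frac{\sinh k|q|d}{\cosh k|q|\xi}\ge\tanh\big(k|q|(d-h)\big)\cosh k|q|h+\sinh k|q|h\ge2\sinh k\kappa_0h .$$

Both quantities are therefore at most $v^2/[(1+v^2)\sinh^2k\kappa_0h]$.

For TE, $v^2/(1+v^2)=Q^2/(n^2-n_1^2)$. For TM, we use $v^2/(1+v^2)\le v^2$ and $b^2=|q|^2+n_1^2$ to get

$$|\mathbf E|^2\le\frac{Q^2(2+n_1^2/\kappa_0^2)}{n^2\sinh^2k\kappa_0h}.$$

Integrating Eq. (S2) over $0\le Q\le Q_0$ gives Eq. (S1).

*Lower bound.* The azimuthal average removes the cross terms between dipole components, so it suffices to treat in-plane and normal dipoles. For real $q$, $|D|\le\frac12(v+1/v)$, and thus

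$$|\psi|^2\ge\frac{4v^2\min(1,v^2)}{(1+v^2)^2}.$$

For an in-plane dipole we keep only TE waves, which have $v\ge1/\nu$ and azimuthal weight $\frac12$. Using $dQ=q\,dq/Q$ and $Q\le n$,

$$F\ge\frac34\int_0^{n_1}\frac{4q^3\,dq}{n^3(1+\nu^2)^2}\ge F_0 .$$

For a normal dipole we keep the TM waves with $b\le b_B=n_1/\sqrt{1+\nu^2}$. These have $\nu\le v\le1$, so $|\psi|^2\ge4\nu^4/(1+\nu^2)^2$. Using $|dQ|\ge b\,db/n$,

$$F\ge\frac32\int_0^{b_B}\frac{4b^3\,db}{n^3(1+\nu^2)^2}=2F_0 .\qquad\blacksquare$$

### Spectral averaging

For $U=(\mathbf E,\mathbf H)$, write Maxwell's equations as

$$\mathcal MU:=(\nabla\times\mathbf H+i\omega\varepsilon\mathbf E,\ -\nabla\times\mathbf E+i\omega\mathbf H)=g .$$

The source $g$ contains electric and magnetic currents, and $\|g\|$ is its $L^2$ norm.

We use the standard limiting absorption principle [12]. For a bounded transparent body made of finitely many homogeneous Lipschitz pieces, each compactly supported $L^2$ source has a unique outgoing solution. This solution is the limit of the solutions at ${\rm Im}\,\omega>0$, locally uniformly in frequency. Let $P_f[g]$ be its radiated power in our device, and $P_\infty[g]$ the corresponding power in the infinite sandwich.

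We replace the point dipole by a current $J$, equal to $\mathbf p$ times a smooth radial bump of small fixed radius about $\mathbf r_0$. By the mean-value property of the Helmholtz equation, this multiplies the field outside the bump by a scalar function of $\omega$. For a small bump the function has no zeros on $B$, and we absorb its squared modulus into $S$.

The next lemma is a form of the sum rules for the local density of states [13,14]. The related observation that trapping matters little at most frequencies is due to Ref. [15].

**Lemma 2.** *Let $I=[\omega_1,\omega_2]\subset B$.*

*(a) If $g(\omega)$ is continuously differentiable and supported in a fixed bounded set, then for every $f$*

$$\Big(\int_IP_f[g(\omega)]\,d\omega\Big)^{1/2}\le\sqrt{\frac\pi2}\Big(\|g(\omega_1)\|+\int_I\|\partial_\omega g\|\,d\omega\Big).$$

*(b) Fix $d$. If frequency-independent, compactly supported sources $g_f$ converge in $L^2$ to a Schwartz function $g$, then $\int_IS\,P_f[g_f]\,d\omega\to\int_IS\,P_\infty[g]\,d\omega$ as $f\to\infty$.*

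*Proof.* We have $i\mathcal M=\mathcal C-\omega\hat\varepsilon$, where $\mathcal CU=(i\nabla\times\mathbf H,-i\nabla\times\mathbf E)$ is self-adjoint and $\hat\varepsilon={\rm diag}(\varepsilon,1)$. Causality and passivity mean that $\varepsilon$ is analytic in the upper half-plane, with ${\rm Im}(\omega\varepsilon)\ge{\rm Im}\,\omega$.

The resolvent $\mathcal R=(\mathcal C-\omega\hat\varepsilon)^{-1}$ is therefore analytic there, with $\|\mathcal R\|\le1/{\rm Im}\,\omega$ and ${\rm Im}\langle g,\mathcal Rg\rangle\ge0$. By the Herglotz representation, $\langle g,\mathcal Rg\rangle$ is the Cauchy transform of a positive measure of mass at most $\|g\|^2$.

On $B$, Poynting's theorem gives $P_f[g]=\frac12{\rm Im}\langle g,\mathcal Rg\rangle$, so the measure has density $2P_f[g]/\pi$. For fixed $g$ this yields $\int_IP_f[g]\,d\omega\le\frac\pi2\|g\|^2$. At each frequency $\sqrt{P_f[g]}$ is a seminorm in $g$. Part (a) follows by applying Minkowski's inequality to $g(\omega)=g(\omega_1)+\int_{\omega_1}^\omega\partial_\omega g$.

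For (b), use

$$\mathcal R_f-\mathcal R_\infty=\omega\,\mathcal R_f(\hat\varepsilon_f-\hat\varepsilon_\infty)\mathcal R_\infty .$$

Since $\hat\varepsilon_f\to\hat\varepsilon_\infty$ pointwise and boundedly, $\mathcal R_fg_f\to\mathcal R_\infty g$ for ${\rm Im}\,\omega>0$. The measures have bounded mass, so they converge vaguely. The sandwich has no guided modes, because $n_1<n$. Its measure on $B$ is thus absolutely continuous, with density $2P_\infty[g]/\pi$, and the integrals over $I$ converge. ∎

### Field construction

Divide $B$ into finitely many intervals $I$, short enough that on each we can choose constants with

$$\max_Ikn_1<K_1<K_2<\min_Ikb_c .$$

Let $\mathbf K$ be the wave vector in the film plane. Let $0\le\chi(\mathbf K)\le1$ be smooth, equal to 1 for $|\mathbf K|\le K_1$ and to 0 for $|\mathbf K|\ge K_2$. Multiplying the lateral Fourier transform of $J$ by $\chi$ and by $1-\chi$ splits it into a bright and a dark part, $J=J_b+J_d$. Both are frequency-independent Schwartz functions. Let $1_f$ be the indicator function of the ball $r<f/2$.

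**Lemma 3.** *Take $\gamma,\sigma$ as in Theorem 2. Suppose that $k_0d\le4(\ln\Lambda)^2$, $k_0a\le\Lambda^\gamma$ and ${\rm NA}\ge\Lambda^{-\sigma}$. For every $M$ and all large $\Lambda$, there is an outgoing field $U_b$ in the finite device such that*

$$\mathcal MU_b=1_fJ_b+g,\qquad\|g\|+\|\partial_\omega g\|=O(\Lambda^{-M}),$$

*with $g$ supported in a ball of radius $O(f)$. The field $U_b$ radiates power $O(\Lambda^{-M})$ outside the collection cone, and its total power is bounded below by a positive constant. All bounds are uniform in $\omega\in I$, $\mathbf r_0$ and $\mathbf p$.*

*Proof.* Use the coordinates $\mathbf X=\mathbf r/f$, with $R=r/f$ and $Z=z/f$. We say that an amplitude has *order $m$* if its $j$-th derivatives in position or direction are $O(\Lambda^{m+\gamma j})$, up to powers of $\ln\Lambda$. One frequency derivative may cost a further factor $\Lambda$. A remainder is *negligible* if it and its frequency derivative can be made smaller than any prescribed power of $1/\Lambda$ by keeping finitely many terms of the series below.

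*Step 1: the film.* Call $\mathbf u$ bright if $kb\le K_2$. Let $U_0$ be the exact solution in the infinite sandwich driven by $J_b$ and by incoming plane waves. Their spectrum $\mathbf A_-$, supported on bright directions, will be chosen in Step 4. In each half-space,

$$\mathbf E=\int\left[\mathbf A_+(\mathbf u)e^{ikfn\,\mathbf u\cdot\mathbf X}+\mathbf A_-(\mathbf u)e^{-ikfn\,\mathbf u\cdot\mathbf X}\right]d\Omega ,$$

where $\mathbf u$ points into that half-space. The spectra satisfy

$$\mathbf A_+=\mathbf A_s+\mathcal F\mathbf A_- , \tag{S4}$$

with $\mathbf A_s$ emitted by $J_b$. The film operator $\mathcal F$ couples only the four directions $(\pm u_x,\pm(u_y,u_z))$. It is unitary on each such quadruple, because the film is lossless.

Equation (S3) gives $|D|\ge\cosh(kd\,|{\rm Im}\,q|)$, and $Y$ is bounded away from zero on bright directions. The functions $\cos kq\xi$ and $q^{\pm1}\sin kq\xi$ are entire in $q^2$. Each of their derivatives in $q^2$ and $k$ is bounded by a power of $1+kd$ times $\cosh(k\xi|{\rm Im}\,q|)$.

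Hence every derivative of $\psi$ and of $\mathcal F$ is bounded by a power of $\ln\Lambda$. The same holds for the film's Green function. It has the denominator $YD$, and its numerator is a product of two such functions whose lengths add to at most $d$. The TE and TM responses agree at $b=0$, so separating them creates no singularity there.

The displacement adds a factor $e^{-i\mathbf K\cdot\mathbf r_0}$, which costs $O(\Lambda^\gamma)$ per derivative. Thus $\mathbf A_s$ has order 0, and $\mathcal F$ preserves order.

For $\mathbf A_\pm$ of order 0 and $R\ge\frac14$, apply stationary phase. Its $l$-th term, and its remainder after $l$ terms, involve a factor $\Lambda^{-l}$ and at most $2l$ derivatives of the amplitude [16]. Up to a negligible remainder, $U_0$ is therefore the sum of two spherical waves with phases $\pm nR$. Their amplitudes are supported on bright rays, with leading terms

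$$\mp\frac{2\pi i}{kfnR}\,\mathbf A_\pm(\mathbf X/R).$$

Each further term is lower in order by $1-2\gamma>0$. Inside the film, integration by parts in $\mathbf K$ gains $\Lambda^{\gamma-1}$ per step, so $U_0$ is negligible there for $R\ge\frac14$.

*Step 2: the rays.* Bright rays satisfy Eq. (2) with a uniform margin, and $|u_x|$ is bounded below on them. They meet the wall in two patches, at angles bounded away from both critical and grazing incidence. After reflection they travel along $+z$ to the interior of the exit face.

In the coordinates $\mathbf X$, the patches and the columns above them stay a fixed distance from the film and from the rim. A ray reflected at the exit face retraces its path to the focus. No bright ray ever meets an edge.

*Step 3: the remaining waves.* We use the classical ray series [17]. In a homogeneous region, let $\nabla\phi\cdot\nabla\phi=\varepsilon$, and let $\Sigma$ be a surface on which the normal derivative of $\phi$ is nonzero. Put

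$$\mathbf E=e^{ikf\phi}\sum_{l\ge0}(kf)^{-l}\mathbf E_l,\qquad\mathbf H=\frac{\nabla\times\mathbf E}{ikf}.$$

The Helmholtz equation becomes

$$2(\nabla\phi\cdot\nabla)\mathbf E_l+(\Delta\phi)\mathbf E_l=i\Delta\mathbf E_{l-1}. \tag{S5}$$

Prescribe the tangential part of $\mathbf E$ on $\Sigma$, and fix the normal part there by $\nabla\phi\cdot\mathbf E_l=i\nabla\cdot\mathbf E_{l-1}$. The series for $\nabla\cdot\mathbf E$ then obeys Eq. (S5) with zero data, so it vanishes. Maxwell's equations thus hold to every order.

For a real phase, $\mathbf E_l$ depends on at most $2l$ derivatives of the data at the foot of the ray. Successive terms again drop in order by $1-2\gamma$, and their support stays on the same rays. We take three such waves:

- an upward and a downward beam inside the body, with $\phi=\pm n(Z+2)$ and data on the wall;
- an output beam in air, with $\phi=Z$ and data on the exit face.

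On the wall $R=Z+2$, so the phases of the internal beams match those of the spherical waves.

We also take two evanescent waves outside the wall. With $s$ the outward normal distance, they have $\phi=\pm nR$ and $\partial_s\phi=i\sqrt{n^2\sin^2\theta_i-1}$ at $s=0$. For these we solve the eikonal equation and Eq. (S5) as Taylor polynomials in $s$. Each further power of $s$ costs at most one derivative of the data. Since $|e^{ikf\phi}|\le e^{-c_1\Lambda s}$ near the wall, with $c_1>0$, a remainder $s^j$ gains $\Lambda^{-(1-\gamma)j}$. Truncating these series, and cutting the waves off at a small fixed $s$, leaves negligible errors.

*Step 4: matching.* The unknowns are $\mathbf A_\pm$ and the data of the five waves, the latter multiplied by $kf$. All are two-component functions of the ray label $\mathbf u$. We impose Eq. (S4) and the continuity of tangential $\mathbf E$ and $\mathbf H$. Continuity is imposed on the wall, separately for each sign of the phase, and on the exit face.

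This gives 14 scalar equations for 14 unknown functions, of the form

$$(\mathcal L_0+\mathcal L_1)w=w_s .$$

Here $w_s$ contains $\mathbf A_s$, and $\mathcal L_0$ consists of Eq. (S4) and the pointwise Fresnel conditions. The operator $\mathcal L_1$ is a series of differential operators that lowers order by at least $1-2\gamma$.

Each Fresnel problem is uniquely solvable for prescribed jumps. Eliminating the unknowns in turn reduces the inversion of $\mathcal L_0$ to that of $1-T$, where $T$ is one round trip acting on $\mathbf A_+$. In this round trip:

- both total reflections are unitary;
- the factor $1/R$ acquired on the way out is undone on the way back;
- the exit face contributes a phase times $\rho=(n-1)/(n+1)$;
- the film contributes $\mathcal F$.

On each quadruple of directions, $T$ is therefore $\rho$ times a unitary matrix, and

$$\|(1-T)^{-1}\|\le\frac1{1-\rho}$$

at every frequency. The identity $\partial(1-T)^{-1}=(1-T)^{-1}(\partial T)(1-T)^{-1}$ then shows that $\mathcal L_0^{-1}$ preserves order. It also preserves support on bright directions. A long enough partial sum of

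$$w=\sum_{j\ge0}(-\mathcal L_0^{-1}\mathcal L_1)^j\mathcal L_0^{-1}w_s$$

has order 0 and satisfies all the conditions up to negligible errors.

*Step 5: gluing.* Choose a smooth function $\zeta(\mathbf X)$ equal to 1 near the bright rays and near the ball $R\le\frac12$. Let it vanish near the rim and near the curve where the plane $x=0$ meets the surface. Step 2 allows this choice.

Inside the body, take $\zeta U_0$ plus the two internal beams. Outside, take the evanescent waves and the output beam. The cutoff acts only where $U_0$ and $J_b$ are negligible. The remaining tangential jumps lie on smooth parts of the surface and are negligible together with their derivatives. We remove them by subtracting a smooth one-sided extension.

Cut the output beam off smoothly between $Z=L+1$ and $Z=L+2$. This creates a source $G$ in that layer, equal to an amplitude of finite order times $e^{ikfZ}$. Let $W$ be the outgoing field of $G$ in vacuum, and define $U_b$ as the glued field minus $W$. The source $G$ cancels, and the only new residual is $-i\omega(\varepsilon-1)\mathbf E_W$ in the body.

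The integral for $W(\mathbf X)$ has the phase $Z'+|\mathbf X-\mathbf X'|$. For $Z\le L+\frac12$, its derivative in $Z'$ is at least 1. Integration by parts shows that $W$ is negligible on bounded parts of that region. This proves the bound on $g$.

*Step 6: the far field.* The glued field has compact support, so the far field of $U_b$ is that of $-W$. In the direction $\mathbf u$, its phase $Z'-\mathbf u\cdot\mathbf X'$ has the constant gradient $\mathbf e_z-\mathbf u$. Outside the collection cone this gradient has length at least ${\rm NA}\ge\Lambda^{-\sigma}$. Each integration by parts gains $\Lambda^{\gamma+\sigma-1}$, so the power outside the cone is negligible.

Finally, apply Poynting's theorem outside a box that encloses the body and has its top at $Z=L+\frac12$. Up to a negligible error, the total power of $U_b$ is the flux of the output beam. At leading order this is $1-\rho^2$ times the power in $(1-T)^{-1}\mathbf A_s$. It is therefore at least

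$$\frac{1-\rho^2}{(1+\rho)^2}P_\infty[J_b]-o(1)=\frac{P_\infty[J_b]}n-o(1).$$

Since $\chi=1$ for $b<n_1$, Lemma 1 bounds this below by a positive constant. ∎

### Collection efficiency calculation

Let $U[g]$ denote the outgoing field of a source $g$ in the device. For large $f$ we have $J=1_fJ$, so uniqueness gives the exact identity

$$U[J]=U_b+U[1_fJ_d]-U[g]. \tag{S6}$$

*Proof of Theorem 1.* Take any sequence $f\to\infty$ with admissible positions and orientations. After passing to a subsequence, these converge, and so $J$ and $1_fJ_d$ converge in $L^2$. Apply Lemma 3 with $\gamma=\sigma=\frac14$.

Use the triangle inequality on the far fields in Eq. (S6), integrated outside the cone and over $I$ with weight $S$. The first term tends to zero by Lemma 3, and the third by Lemma 2(a). Lemma 2(b) then gives

$$\limsup\int_IS\,(P-P_{\rm NA})\,d\omega\le\int_IS\,P_\infty[J_d]\,d\omega,\qquad\int_IS\,P\,d\omega\to\int_IS\,P_\infty[J]\,d\omega .$$

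By Lemma 1, the ratio $P_\infty[J_d]/P_\infty[J]$ is at most Eq. (S1), with $b_0=K_1/k$, divided by $F_0$. Summing over the intervals bounds $\limsup(1-\eta)$ by the largest value of this expression on $B$.

Now refine the partition so that $K_1/k\to b_c$ uniformly. Then $\kappa_0\to\kappa$ and $Q_0^2\to4-4/n^2<4$. The limit of the bound is at most $\max_B\tau$. ∎

*Proof of Theorem 2.* Fix one partition of $B$. Let $U_d$ be the field of $J_d$ in an unbounded medium of index $n_1$. The spectrum of $J_d$ lies in $|\mathbf K|\ge K_1>kn_1$, where the Fourier multiplier of the Green function is smooth. Hence $U_d$ and $\partial_\omega U_d$ are Schwartz functions centered at $\mathbf r_0$.

Away from the source layer, each lateral Fourier component also decays as $\exp(-\sqrt{|\mathbf K|^2-k^2n_1^2}\,|x-x_0|)$. Cut $U_d$ off between $|x-x_0|=h/2$ and $h$, and at a lateral distance $f/4$. The result has compact support in the film and does not radiate. Its source is $1_fJ_d+g'$, where

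$$\|g'\|+\|\partial_\omega g'\|=O\big(e^{-c_2(\ln\Lambda)^2}\big)+O(\Lambda^{-M})$$

for some $c_2>0$ and every $M$.

By Eq. (S6), the far field of the emitter is that of $U_b-U[g+g']$. Lemmas 3 and 2(a) make its band-integrated power outside the cone $O(\Lambda^{-M})$. They also bound the denominator of Eq. (3) below by a positive constant. ∎

## Data Availability

No experiments or simulations were performed. The efficiencies stated for the proposed device follow from Eq. (4).
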